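\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{\bf Convolution estimates at every point and the exact order of the number of disjoint partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kane--Tao and Ivanisvili proved that the equation $A=A_1\sqcup\dots\sqcup A_{n-1}$ has at most $N^{c(n)}$ solutions in a collection of $N$ sets, with an explicit and optimal exponent $c(n)$. We show that for every $n\ge3$ the largest number of solutions is, up to constant factors,
$$
N^{c(n)}(\ln N)^{-\frac{n-1-c(n)}{2}}.
$$
This follows from a sharp refinement of their estimate for the convolution of $n$ functions at the corner of the Hamming cube. We also find the best exponent in the convolution estimate at every other point.
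\end{abstract}

\section{Introduction}

Let $n\geq 3$. For functions $f_1,\dots,f_n$ on the Hamming cube $\{0,1\}^m$ and a point $a\in\{0,1,\dots,n\}^m$ write
\begin{align*}
f_1*\dots*f_n(a):=\sum_{x_j\in\{0,1\}^m\,:\,x_1+\dots+x_n=a}f_1(x_1)\cdots f_n(x_n).
\end{align*}
The norms $\|f\|_p$ are taken with respect to the counting measure, and $k^m$ stands for the point $(k,\dots,k)$. We write $A\asymp B$ if $A/B$ lies between two positive constants depending only on $n$. For $1\le k\le n-1$ put
\begin{align*}
p_{n,k}:=\frac{\ln\frac{n^n}{k^k(n-k)^{n-k}}}{\ln\binom nk},\qquad
\beta_{n,k}:=\frac12\Big(n-1-\frac{n}{p_{n,k}}\Big),
\end{align*}
and let $p_{n,0}=p_{n,n}:=\infty$. We prove two theorems. The first gives the best exponent at every point.

\begin{theorem}\label{th1}
Let $m\ge1$, $a\in\{0,\dots,n\}^m$ and $p=\min_i p_{n,a_i}$. Then
\begin{align}\label{main1}
f_1*\dots*f_n(a)\le\prod_{j=1}^n\|f_j\|_p
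\end{align}
for all $f_1,\dots,f_n:\{0,1\}^m\to\mathbb R$. For each $a$ the statement is false with any larger $p$.
\end{theorem}

The second improves (\ref{main1}) at the critical exponent, by a factor of the optimal order.

\begin{theorem}\label{th2}
Let $1\le k\le n-1$ and $k\ne n/2$. Then $\beta_{n,k}>0$, and there is $C=C(n)$ with the following property. If $m\geq1$, $R\ge1$, the functions $f_1,\dots,f_n$ on $\{0,1\}^m$ take values in $\{0\}\cup[1,e^R]$, and $T:=f_1*\dots*f_n(k^m)$ is not zero, then
\begin{align}\label{main2}
T\le C\Big(1+\frac{\ln T}{R^2}\Big)^{-\beta_{n,k}}\prod_{j=1}^n\|f_j\|_{p_{n,k}}.
\end{align}
Conversely, for every $R\ge1$ and every multiple $m\ge CR^2$ of $n$ there are such functions for which $\ln T\asymp m$ and the ratio of the two sides of \textup{(\ref{main2})} is $\asymp1$.
\end{theorem}

The condition $k\neq n/2$ is necessary, since for $k=n/2$ constant functions give equality in (\ref{main1}). The case $k=R=1$ has the following consequence (see Section~\ref{seccor}).

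\begin{corollary}\label{cor}
Let $c(n):=n/p_{n,1}$. For all $N\ge2$ we have
\begin{align}\label{main3}
\max_{|X|\le N}\Big|\Big\{(A_1,\dots,A_{n-1},A)\in X^n\;:\;A=\bigsqcup_{j=1}^{n-1}A_j\Big\}\Big|\asymp\frac{N^{c(n)}}{(\ln N)^{(n-1-c(n))/2}},
\end{align}
where the maximum is over all collections $X$ of at most $N$ sets.
\end{corollary}

For $n=3$ the right-hand side is $N^{1.7259\ldots}/(\ln N)^{0.1370\ldots}$. The upper bound $N^{c(n)}$, and Theorem~\ref{th1} at the corner $a=1^m$, are due to Kane--Tao~\cite{KT} for $n=3$ and to Ivanisvili~\cite{Iv} for all $n$ (the general case is also sketched in~\cite{KT}). The lower bound in (\ref{main3}) comes from the example of~\cite{KT}. The new part is the upper bound, which shows that this example is optimal up to a constant.

For even $n$ and $a=(n/2)^m$, Theorem~\ref{th1} follows from work on additive energies by Kane--Tao~\cite{KT}, de Dios Pont--Greenfeld--Ivanisvili--Madrid~\cite{DGIM} and Kova\v c~\cite{Ko}. At a general point, the Hausdorff--Young inequality of Crmari\'c--Kova\v c--Shiraki~\cite{CKS} and H\"older's inequality give (\ref{main1}) with the exponent $n/\log_2\binom{n}{n/2}$. For $n=5$ and $a=2^m$, for example, this is $1.452\ldots$, while $p_{5,2}=1.461\ldots$. Sharp Young inequalities for two functions on the cube are proved in~\cite{BIMP,CKS}. Our proofs do not rely on these results.

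\section{The proof of Theorem~\ref{th1}}

As in~\cite{KT,Iv} we use induction on $m$, and the difficulty lies in the basis. For $a=1$ the coordinates of a critical point take at most two values, and both papers depend on this. We do without such a reduction. We pass to entropies, and play the first order conditions at an extremizer against the second order ones.

\subsection{Basis: $m=1$}

The cases $a=0$ and $a=n$ are trivial, so let $a=k$ with $1\le k\le n-1$. The letter $S$ will always denote a $k$-element subset of $\{1,\dots,n\}$. We may assume $f_j\ge0$ and $\|f_j\|_p=1$. With $s_j=f_j(1)^p$, inequality (\ref{main1}) reads
\begin{align}\label{Z}
Z(s):=\sum_S\pi_s(S)^{1/p}\le1\quad\text{for } s\in[0,1]^n,\qquad \pi_s(S):=\prod_{j\in S}s_j\prod_{j\notin S}(1-s_j).
\end{align}
Let $h(t)=-t\ln t-(1-t)\ln(1-t)$. Given a probability measure $\mu$ on the sets $S$, we put
\begin{align*}
t_j:=\mathbb P_\mu(j\in S),\qquad v_j:=t_j(1-t_j),\qquad c_{ij}:=t_it_j-\mathbb P_\mu(i,j\in S),\\
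H(\mu):=-\sum_S\mu(S)\ln\mu(S),\qquad G(\mu):=\sum_jh(t_j).
\end{align*}
We will use Gibbs' inequality
\begin{align}\label{gibbs}
t\ln s+(1-t)\ln(1-s)\le-h(t),\qquad s,t\in[0,1].
\end{align}

If $p$ is any number such that $G\ge pH$ for all measures, then (\ref{Z}) holds with this $p$. Indeed, if $Z(s)>0$ and $\nu=\pi_s^{1/p}/Z(s)$, then
\begin{align*}
\ln Z(s)=H(\nu)+\tfrac1p\,\E_\nu\ln\pi_s(S)\le H(\nu)-\tfrac1p\,G(\nu)\le0.
\end{align*}
(This is the usual duality for inequalities of Brascamp--Lieb type, see~\cite{CC}.) Thus the basis follows from the next lemma.

\begin{lemma}\label{lent}
We have $G(\mu)\ge p_{n,k}H(\mu)$ for every $\mu$. Outside any given neighborhood of the uniform measure the inequality holds with a constant strictly larger than $p_{n,k}$.
\end{lemma}

We need two auxiliary estimates. Set $\kappa:=4-4\ln2$, and for $s\neq t$ in $(0,1)$ set
\begin{align*}
\eta(t):=\frac{h(t)}{t(1-t)},\qquad K(s,t):=\frac{1}{s-t}\ln\frac{s(1-t)}{t(1-s)}.
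\end{align*}

\begin{lemma}\label{lK}
The number $\omega\eta(s)+(1-\omega)\eta(t)$ is at most $K(s,t)-\kappa$ if $0\le\omega\le1$, and it is at most $K(s,t)\ln2$ if $\frac13\le\omega\le\frac23$.
\end{lemma}

\begin{proof}
Let $\tilde\eta=\eta-4\ln2$. Since $K$ is symmetric and $\frac23<\ln2$, both claims follow from
\begin{align}\label{Keta}
\tilde\eta\ge0,\qquad K(s,t)\ge4+\tilde\eta(s)+\tfrac12\tilde\eta(t).
\end{align}
Put $x=2s-1$ and $y=2t-1$. The power series of $\ln\frac{1+x}{1-x}$ and the expansion $h(s)=\ln2-\sum_{i\ge1}\frac{x^{2i}}{2i(2i-1)}$ give
\begin{align*}
K(s,t)=4+\sum_{l=3,5,\dots}\frac4l\cdot\frac{x^l-y^l}{x-y},\qquad
\tilde\eta(s)=\sum_{l=3,5,\dots}\frac4l\,E_l\,x^{l-1},
\end{align*}
where
\begin{align*}
0<E_l:=\int_0^1\frac{lz^{l-1}}{1+z}\,dz=\frac12+\int_0^1\frac{z^l}{(1+z)^2}\,dz\le\frac12+\frac1{4l}.
\end{align*}
So it suffices to show, for odd $l\ge3$, that
\begin{align*}
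\frac{x^l-y^l}{x-y}\ge\Big(\frac12+\frac1{4l}\Big)\Big(x^{l-1}+\frac{y^{l-1}}2\Big).
\end{align*}
By symmetry of the left-hand side we may assume $|x|\ge|y|$, and by homogeneity $x=1$. Replacing $y$ by $-|y|$ does not increase the left-hand side, so let $y=-r$ with $0\le r\le1$. Put $z=r^{l-1}$. Then $1-z\le l(1-r)$, and
\begin{align*}
\frac{1+rz}{1+r}=\frac{1+z}2+\frac{(1-r)(1-z)}{2(1+r)}\ge\frac{1+z}2+\frac{1-2z}{4l}\ge\Big(\frac12+\frac1{4l}\Big)\Big(1+\frac z2\Big),
\end{align*}
because the last difference equals $\frac z4-\frac{5z}{8l}$.
\end{proof}

Suppose that $\mu(S)$ is proportional to $\prod_{j\in S}x_j$ for some positive numbers $x_j$. Then for $i\ne j$
\begin{align}\label{pair}
\frac{x_i}{x_j}=\frac{\mathbb P_\mu(i\in S,\ j\notin S)}{\mathbb P_\mu(j\in S,\ i\notin S)}=\frac{t_i(1-t_j)+c_{ij}}{t_j(1-t_i)+c_{ij}},\qquad\text{and}\qquad c_{ij}\ge0.
\end{align}
The last claim is Newton's inequality: $c_{ij}$ is a positive multiple of $e_{k-1}^2-e_{k-2}e_k$, where $e_l$ are the elementary symmetric polynomials in the other $n-2$ variables.

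\begin{lemma}\label{lS}
Suppose that $1>t_1\ge\dots\ge t_n>0$, and let $d:=\sum_{j>k}t_j=\sum_{j\le k}(1-t_j)$. If $t_{k+1}\le s\le\frac12$ and $d\ge1-s$, then
\begin{align*}
G(\mu)-H(\mu)\ge1-\frac{\kappa s}{2}\ge\ln2.
\end{align*}
\end{lemma}

\begin{proof}
On the polytope $\{t\in[0,1]^n:\sum t_j=k\}$ let $\bar H(t)$ be the largest entropy of a measure with marginals $t$, and let $D(t)=\sum h(t_j)-\bar H(t)$. Then $G(\mu)-H(\mu)\ge D(t)$, and $D$ is lower semicontinuous by compactness.

We use the standard description of measures of maximal entropy (see~\cite[Section~3]{WJ}). In the relative interior of the polytope the function $\bar H$ is smooth, the maximizing measure is proportional to $\prod_{j\in S}x_j$ for some $x_j>0$, and $(\partial_i-\partial_j)\bar H=-\ln(x_i/x_j)$. By (\ref{pair}),
\begin{align*}
(\partial_i-\partial_j)D=\ln\frac{x_i}{x_j}-\ln\frac{t_i(1-t_j)}{t_j(1-t_i)}\le0\qquad\text{when } t_i\ge t_j.
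\end{align*}
Hence the symmetric function $D$ is Schur concave in the relative interior.

For $k\le l\le n$ the hypotheses give $t_1+\dots+t_l\le k-1+(l-k+1)s$, and in particular $(n-k+1)s\ge1$. Therefore $t$ is majorized by
$$
t'=(\underbrace{1,\dots,1}_{k-1},s,\dots,s,r,0,\dots,0),\qquad 0< r\le s,\quad \sum_{j\geq k} t_j'=1.
$$
Then $t$ is also majorized by the interior points $(1-\epsilon)t'+\epsilon t$, and letting $\epsilon\to0$ we get $D(t)\ge D(t')$. Only one measure has marginals $t'$, and its entropy is $-\sum_{j\ge k}t'_j\ln t'_j$. Thus
\begin{align*}
D(t')=-\sum_{j\ge k}(1-t_j')\ln(1-t'_j)\ge\sum_{j\ge k}t'_j\Big(1-\frac{\kappa t_j'}2\Big)\ge1-\frac{\kappa s}2.
\end{align*}
Here we used that the concave function $-\frac{(1-z)\ln(1-z)}{z}=1-\sum_{l\ge1}\frac{z^l}{l(l+1)}$ agrees with $1-\kappa z/2$ at $z=0$ and $z=\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lent}]
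In this proof $p$ denotes the infimum of $G/H$ over all measures other than point masses. We will show that every minimizing sequence converges to the uniform measure. Since $G/H=p_{n,k}$ for that measure, this gives both claims.

\medskip\noindent\emph{Step 1: a rough bound for $p$.}
Let $\gamma_l:=l\log_2\frac{2l}{2l-1}$, so that $\gamma_1=1$, $\gamma_2>0.830$, and $\gamma_l>\frac1{2\ln2}>0.721$ for all $l$. We claim that
\begin{align}\label{rough}
p<2\qquad\text{and}\qquad p<\gamma_k+\gamma_{n-k}.
\end{align}
Passing to complements of sets preserves $G$ and $H$, so it is enough to check this for $k\le n-k$. Freezing some elements inside $S$ and some outside, we see that $p\le p_{n',k'}$ whenever $1\le k'\le k$ and $1\le n'-k'\le n-k$. Now (\ref{rough}) can be read from the table
\begin{center}
\begin{tabular}{c|cccc}
&$k=1,\ n=3$&$k=1,\ n\ge4$&$k=2$&$k\ge3$\\\hline
$p$ is at most&$p_{3,1}<1.74$&$p_{4,1}<1.63$&$p_{4,2}<1.548$&$p_{6,3}<1.39$\\
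$\gamma_k+\gamma_{n-k}$ exceeds&$1.83$&$1.72$&$1.551$&$1.44$
\end{tabular}
\end{center}

\medskip\noindent\emph{Step 2: the form of a minimizer.}
Fix a $k$-element set $A$ and let $d=\E_\mu|S\setminus A|=\sum_{j\notin A}t_j=\sum_{j\in A}(1-t_j)$. Then $\mu(A)\ge1-d$. If $d\le\frac12$, we have $H\le h(d)+d\ln\binom nk$, while $G\ge2h(d)$ by subadditivity of $h$. So $\liminf G/H\ge2>p$ as $\mu$ tends to a point mass. Consequently every limit point $\mu$ of a minimizing sequence is not a point mass and satisfies $G(\mu)=pH(\mu)$. Fix such a $\mu$. It remains to show that it is uniform.

The events $\{j\in S\}$ are not independent, since $|S|$ is constant. Hence $G(\mu)>H(\mu)$ and $p>1$. Put $\theta=1/p$ and $\alpha=1-\theta$. Inequality (\ref{Z}) holds with the present $p$, so by Jensen's inequality
\begin{align*}
0=H(\mu)-\theta G(\mu)=\E_\mu\ln\frac{\pi_t(S)^\theta}{\mu(S)}\le\ln Z(t)\le0.
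\end{align*}
Equality throughout forces
\begin{align}\label{EL}
\mu(S)=\pi_t(S)^\theta\quad\text{for all } S.
\end{align}

Next, $0<t_j<1$ for all $j$. Suppose that $t_j=0$. Choose $i$ with $0<t_i<1$, and $S\ni i$ with $\mu(S)>0$. If we replace $t_j$ by a small $\epsilon>0$, then the sets that avoid $j$ contribute $(1-\epsilon)^\theta$ to $Z$, and the set $(S\setminus\{i\})\cup\{j\}$ contributes a fixed positive multiple of $\epsilon^\theta$. As $\theta<1$, this contradicts (\ref{Z}). The case $t_j=1$ is symmetric.

\medskip\noindent\emph{Step 3: second order conditions.}
Take $s_j=t_je^{p\xi_j}/(1-t_j+t_je^{p\xi_j})$ in (\ref{Z}). By (\ref{EL}) we get
$$
\ln\E_\mu\exp\Big(\sum_{j\in S}\xi_j\Big)\le\theta\sum_j\ln(1-t_j+t_je^{p\xi_j}),\qquad \xi\in\mathbb R^n.
$$
The two sides agree to first order at $\xi=0$, and so $\Var\sum_{j\in S}\xi_j\le p\sum_j v_j\xi_j^2$. Split $\{1,\dots,n\}$ into nonempty sets $A$ and $B$, and let $V_A=\sum_{j\in A}v_j$, $V_B=\sum_{j\in B}v_j$, $V=V_A+V_B$. Choosing $\xi=1/V_A$ on $A$ and $\xi=-1/V_B$ on $B$, and using $|S\cap A|+|S\cap B|=k$, we obtain
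\begin{align}\label{cut}
\sum_{i\in A,\,j\in B}c_{ij}=\Var|S\cap A|\le\frac{pV_AV_B}{V}.
\end{align}
For $A=\{i\}$ this says that
\begin{align}\label{single}
v_i\le\alpha V.
\end{align}

\medskip\noindent\emph{Step 4: first order conditions.}
Let $t_i>t_j$, and put $P=t_i(1-t_j)$, $Q=t_j(1-t_i)$, $z=\frac12\ln(P/Q)$. Then $PQ=v_iv_j$ and $t_i-t_j=2\sqrt{PQ}\sinh z$. By (\ref{pair}) and (\ref{EL}) we have $(P+c_{ij})/(Q+c_{ij})=(P/Q)^\theta$, whence
\begin{align}\label{cij}
c_{ij}=\sqrt{PQ}\,\frac{\sinh\alpha z}{\sinh\theta z}>\sqrt{PQ}\,\frac{\alpha z}{\theta\sinh z}=p\alpha\,v_iv_jK(t_i,t_j).
\end{align}

Assume that $\mu$ is not uniform. By (\ref{EL}) the $t_j$ are not all equal, so there is a splitting with $t_i>t_j$ for all $i\in A$, $j\in B$. For any such splitting let $\langle\cdot\rangle$ be the average over $A\times B$ with weights $v_iv_j/(V_AV_B)$, and let $\omega=V_A/V$. From (\ref{cut}), (\ref{cij}) and $h(t_j)=v_j\eta(t_j)$ we get
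\begin{align*}
\alpha V\langle K(t_i,t_j)\rangle<1,\qquad G-H=\alpha G=\alpha V\big\langle\omega\eta(t_i)+(1-\omega)\eta(t_j)\big\rangle.
\end{align*}
Lemma~\ref{lK} and (\ref{single}) now give
\begin{align}
G-H&<1-\kappa\max_iv_i,\label{up1}\\
G-H&<\ln2\qquad\text{if }\ \tfrac13\le\omega\le\tfrac23.\label{up2}
\end{align}

\medskip\noindent\emph{Step 5: the contradiction.}
Order the marginals so that $t_1\ge\dots\ge t_n$, and let $d=\sum_{j>k}t_j$. Suppose first that $t_k\le\frac12$. Since $d\geq 1-t_k$, Lemma~\ref{lS} applies with $s=t_k$ and gives $G-H\ge1-\kappa t_k/2\ge1-\kappa v_k$. This contradicts (\ref{up1}). The case $t_{k+1}\ge\frac12$ reduces to this one by passing to complements.

Thus $t_k>\frac12>t_{k+1}$, and we may take $A=\{1,\dots,k\}$. Both $V_A$ and $V_B$ lie in $[d/2,d]$, so (\ref{up2}) applies. Lemma~\ref{lS} with $s=\frac12$ then shows that $d<\frac12$. By (\ref{EL}) and the inequality of arithmetic and geometric means,
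\begin{align*}
(1-d)^p\le\mu(A)^p=\pi_t(A)\le\Big(1-\frac dk\Big)^k\Big(1-\frac d{n-k}\Big)^{n-k}.
\end{align*}
For $l\geq1$ the ratio $l\ln(1-d/l)/\ln(1-d)$ is nonincreasing in $d$, because numerator and denominator vanish at $d=0$ and the ratio $(1-d)/(1-d/l)$ of their derivatives is nonincreasing. At $d=\frac12$ it equals $\gamma_l$. Hence $(1-d)^p\le(1-d)^{\gamma_k+\gamma_{n-k}}$. As $d>0$, this contradicts (\ref{rough}).
\end{proof}

\subsection{Inductive step}

This step is the one from~\cite{KT}. Let $f_j\ge0$, and write $a=(a',k)$ and $f_j^e=f_j(\cdot,e)$ for $e=0,1$. Since $p\le p_{n,k}$ and the norms decrease with the exponent, the case $m=1$ holds with exponent $p$. Denoting by $1_S$ the indicator of $S$, we have
\begin{align*}
f_1*\dots*f_n(a)=\sum_Sf_1^{1_S(1)}*\dots*f_n^{1_S(n)}(a')\le\sum_S\prod_j\big\|f_j^{1_S(j)}\big\|_p\le\prod_j\|f_j\|_p.
\end{align*}
The first inequality is the induction hypothesis. The second is the basis, applied to the functions $e\mapsto\|f_j^e\|_p$.

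\begin{remark}
For $m=1$ and $p=p_{n,k}$, the functions with $f_j(1)^p=k/n$ and $f_j(0)^p=1-k/n$ give equality in (\ref{main1}), and their norms strictly decrease when the exponent grows. For general $a$, use these functions in a coordinate where $p_{n,a_i}$ is smallest, multiplied by point masses in the other coordinates placed so that they add up to $a$ there. This proves the last claim of Theorem~\ref{th1}.
\end{remark}

\section{The proof of Theorem~\ref{th2}}

Fix $k\ne n/2$ and write
\begin{align*}
p=p_{n,k},\quad\theta=\frac1p,\quad\beta=\beta_{n,k},\quad H_*=\ln\binom nk,\quad v=\frac kn\Big(1-\frac kn\Big),\quad g=h'\Big(\frac kn\Big)\ne0.
\end{align*}
Lemma~\ref{lS}, applied to the uniform measure with $s=k/n$ (after passing to complements if $k>n/2$), gives $(1-\theta)nh(k/n)\ge\ln2>h(k/n)$. This means that $\beta>0$. All constants below depend only on $n$ and $k$.

We again use induction on $m$, but we strengthen the statement in the manner of the Bellman function method. The exponent $\theta$ attached to $f_j$ is replaced by $\theta+\lambda_j$, and the vector $\lambda$ is allowed to change from one step to the next. Put $\tau=nvg^2/(4\beta H_*)$, and for $u\geq1$, $\lambda\in\mathbb R^n$ define
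\begin{align*}
W(u,\lambda):=w(u)-q(u)|\lambda|^2,\qquad w(u):=\beta\ln u+u^{-1/20},\qquad q(u):=\tau u+u^{9/10},
\end{align*}
where $|\lambda|$ is the Euclidean norm. Let $u_0$ be a large constant, to be chosen in Lemma~\ref{lB}; in particular $u_0^{-2/5}<\theta/2$. We call a pair $(u,\lambda)$ \emph{admissible} if
$$
u\ge u_0,\qquad \sum_j\lambda_j=0,\qquad|\lambda|\le u^{-2/5}.
$$

Let $f_j$ and $T$ be as in the theorem, and note that $T\ge1$. Set $U=u_0R^2$, $u=U+\ln T$ and $y_j=\ln\|f_j\|_p^p$. We will prove, with a constant $C_1$, that
\begin{align}\label{IH}
\sum_j(\theta+\lambda_j)y_j\ge\ln T+W(u,\lambda)-\beta\ln U-C_1\quad\text{whenever $(u,\lambda)$ is admissible.}
\end{align}
For $\lambda=0$ this gives $\prod\|f_j\|_p\ge e^{-C_1}T(1+U^{-1}\ln T)^\beta$, and (\ref{main2}) follows.

\subsection{Basis: $m=0$}

Here each $f_j$ is a number in $[1,e^R]$. So $0\le y_j\le pR$ and $\theta\sum y_j=\ln T\le nR$, and therefore $U\le u\le(n+1)U$. We have
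\begin{align*}
\sum_j\lambda_jy_j+q(u)|\lambda|^2\ge-\frac{|y|^2}{4\tau U}\ge-\frac{np^2}{4\tau},\qquad w(u)\le\beta\ln U+\beta\ln(n+1)+1.
\end{align*}
Thus (\ref{IH}) holds with $C_1=\frac{np^2}{4\tau}+\beta\ln(n+1)+1$.

\subsection{Inductive step}

The step rests on the following property of $W$.

\begin{lemma}\label{lB}
The following holds if $u_0$ is large enough. Let $(u,\lambda)$ be admissible, and let $\mu$ be a probability measure such that $u^S:=u+\ln\mu(S)\ge u_0$ on its support. Then there is $\zeta\in\mathbb R$ such that, with
$$
\lambda^S:=\lambda+\zeta(1_S-t),\qquad\theta_j:=\theta+\lambda_j,\qquad s_j:=t_j+\zeta v_j/\theta_j,
$$
all $s_j$ lie in $[0,1]$, the pairs $(u^S,\lambda^S)$ are admissible on the support of $\mu$, and
\begin{align*}
\Gamma:=\sum_j\theta_jh(s_j)-H(\mu)+\E_\mu W(u^S,\lambda^S)-W(u,\lambda)\ge0.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mu_*$ be the uniform measure, and define $\varepsilon\geq0$ by $\varepsilon^2=\E_{\mu_*}(\mu/\mu_*-1)^2$. We first choose a small constant $\varepsilon_0$, and then a large $u_0$. Take
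\begin{align*}
\zeta=\frac{g}{2q(u)}\quad\text{if $\varepsilon<\varepsilon_0$ and $|\lambda|\le\tfrac12u^{-2/5}$},\qquad\zeta=0\quad\text{otherwise}.
\end{align*}
Since $\zeta=O(1/u)$ and $u^S\le u$, the new pairs are admissible and $s_j\in[0,1]$. It remains to estimate $\Gamma$.

\medskip\noindent\emph{The case $\varepsilon\ge\varepsilon_0$.}
By Lemma~\ref{lent} we have $G(\mu)\ge\tilde pH(\mu)$, where $\tilde p>p$ depends on $\varepsilon_0$. Also $\partial_uW\le\beta/u_0$ for $u\geq u_0$, and $\E_\mu(u-u^S)=H(\mu)$. Hence for large $u_0$
\begin{align*}
\Gamma\ge\Big((\theta-u_0^{-2/5})\tilde p-1-\frac\beta{u_0}\Big)H(\mu)\ge0.
\end{align*}

\noindent\emph{The case $\varepsilon<\varepsilon_0$.}
The constants in this part do not depend on $\varepsilon_0$ and $u_0$, once the former is small and the latter is large. Put $\delta_j=t_j-k/n$ and $\sigma=\sqrt{nv/(n-1)}$. If $\sum\xi_j=0$, then under $\mu_*$ the sum $\sum_{j\in S}\xi_j$ has mean zero and variance $\sigma^2|\xi|^2$. By the Cauchy--Schwarz inequality $|\xi\cdot\delta|\le\sigma\varepsilon|\xi|$. In particular
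\begin{align*}
|\lambda\cdot\delta|\le\sigma\varepsilon|\lambda|,\qquad|\delta|\le\sigma\varepsilon.
\end{align*}

Let $\rho=\varepsilon+u^{-2/5}$, so that $\varepsilon,|\lambda|\le\rho$ and $1/u\le\rho^2$. Taylor's formula, together with $\sum\delta_j=\sum\lambda_j=0$, gives
\begin{align*}
\theta G(\mu)-H(\mu)&=\frac{\varepsilon^2}2-\frac{\theta|\delta|^2}{2v}+O(\varepsilon^3)\ge\frac{\beta}{n-1}\,\varepsilon^2-O(\rho^3),\\
\sum_j\theta_jh(s_j)&=\theta G(\mu)+g\,\lambda\cdot\delta+nvg\zeta+O(\rho^3).
\end{align*}
Next, $u^S=u-H_*+O(\varepsilon)$ for every $S$, and so
\begin{align*}
w(u^S)=w(u)-H_*w'(u)+O(\rho^3),\qquad q(u^S)=q(u)-H_*q'(u)+O(\rho).
\end{align*}
We also have $\E_\mu|\lambda^S|^2=|\lambda|^2+\zeta^2(nv+O(\varepsilon))$, and both $|\lambda^S|^2$ and $q(u)\zeta^2$ are $O(\rho^2)$. Therefore
\begin{align*}
\E_\mu W(u^S,\lambda^S)-W(u,\lambda)=-H_*w'(u)+H_*q'(u)|\lambda|^2-nvq(u)\zeta^2+O(\rho^3).
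\end{align*}
Adding these estimates we obtain
\begin{align*}
\Gamma\ge\frac\beta{n-1}\varepsilon^2-\sigma|g|\varepsilon|\lambda|+H_*q'(u)|\lambda|^2+nv\big(g\zeta-q(u)\zeta^2\big)-H_*w'(u)-O(\rho^3).
\end{align*}

The constant $\tau$ was chosen so that
\begin{align*}
\frac\beta{n-1}\varepsilon^2-\sigma|g|\varepsilon|\lambda|+H_*\tau|\lambda|^2=\frac{\beta}{n-1}\,z^2,\qquad z:=\varepsilon-\frac{(n-1)\sigma|g|}{2\beta}|\lambda|.
\end{align*}
Now $\rho^3=O(|z|^3+u^{-6/5})$, and $|z|$ is as small as we wish when $\varepsilon_0$ is small and $u_0$ is large. So the square absorbs the term $O(|z|^3)$, and we are left with
\begin{align*}
\Gamma\ge\Big[\frac{9H_*}{10}u^{-1/10}|\lambda|^2+nv\big(g\zeta-q(u)\zeta^2\big)-\frac{\beta H_*}u\Big]+\frac{H_*}{20}u^{-21/20}-O(u^{-6/5}).
\end{align*}
If $|\lambda|>\frac12u^{-2/5}$, then $\zeta=0$ and the first term in the bracket is at least a constant times $u^{-9/10}$, so the bracket is positive. Otherwise
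$$
nv\big(g\zeta-q(u)\zeta^2\big)=\frac{nvg^2}{4q(u)}=\frac{\beta H_*\tau}{\tau u+u^{9/10}}\ge\frac{\beta H_*}u-O(u^{-11/10}).
$$
In both cases $\Gamma\ge\frac{H_*}{20}u^{-21/20}-O(u^{-11/10})$, which is positive for large $u_0$.
\end{proof}

Assume now that (\ref{IH}) holds in dimension $m-1$. Let $f_j^e=f_j(\cdot,e)$ as before, and put
\begin{align*}
T^S=f_1^{1_S(1)}*\dots*f_n^{1_S(n)}(k^{m-1}),\qquad\mu(S)=\frac{T^S}T,\qquad r_j=\frac{\|f_j^1\|_p^p}{\|f_j\|_p^p}.
\end{align*}
Then $\mu$ is a probability measure. On its support $T^S\ge1$, so $u^S=U+\ln T^S\ge u_0$ and Lemma~\ref{lB} applies. For $S$ in the support, the number $y_j^S:=\ln\|f_j^{1_S(j)}\|_p^p$ equals $y_j+\ln r_j$ if $j\in S$, and $y_j+\ln(1-r_j)$ if $j\notin S$. Apply (\ref{IH}) to the functions $f_j^{1_S(j)}$ and the vector $\lambda^S$, and average over $S$:
\begin{align}\label{avg}
\E_\mu\sum_j(\theta+\lambda_j^S)y_j^S\ge\ln T-H(\mu)+\E_\mu W(u^S,\lambda^S)-\beta\ln U-C_1.
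\end{align}
We have $\E_\mu(\theta+\lambda^S_j)=\theta_j$ and $\E_\mu[(\theta+\lambda^S_j)1_S(j)]=\theta_js_j$. By (\ref{gibbs}), the left-hand side of (\ref{avg}) is therefore
\begin{align*}
\sum_j\theta_j\big(y_j+s_j\ln r_j+(1-s_j)\ln(1-r_j)\big)\le\sum_j\theta_jy_j-\sum_j\theta_jh(s_j),
\end{align*}
where $0\ln0=0$. Together with $\Gamma\ge0$ this is (\ref{IH}) in dimension $m$. Inequality (\ref{main2}) is proved.

\subsection{Sharpness}

Let $m\ge CR^2$ be a multiple of $n$, with $C$ large, and let $r=\lfloor R/(2\theta|g|)\rfloor$, so that $r+1\asymp R$. If $x\in\{0,1\}^m$ has $l$ ones, set
\begin{align*}
f(x)=\Big[\Big(\frac kn\Big)^l\Big(1-\frac kn\Big)^{m-l}\Big]^\theta\quad\text{if }\ \Big|l-\frac{km}n\Big|\le r,\qquad f(x)=0\quad\text{otherwise}.
\end{align*}
The ratio of any two nonzero values of $f$ is at most $e^R$, and $\|f\|_p^p\asymp R/\sqrt m$ by the de Moivre--Laplace theorem.

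Every nonzero term of $f*\dots*f(k^m)$ equals $e^{-\theta mnh(k/n)}=\binom nk^{-m}$. So this convolution is the probability that the sum of $m$ independent uniform vectors $1_S$ is within $r$ of its mean in every coordinate. The mean is an integer vector, and the differences $1_S-1_{S'}$ generate the lattice of integer vectors with zero sum, which has rank $n-1$. By the local limit theorem for lattice random walks, the probability is $\asymp(R/\sqrt m)^{n-1}$. Hence
\begin{align*}
\frac{f*\dots*f(k^m)}{\|f\|_p^n}\asymp\Big(\frac R{\sqrt m}\Big)^{n-1-n\theta}=\Big(\frac m{R^2}\Big)^{-\beta}.
\end{align*}
Let $f_1=\dots=f_n$ be $f$ divided by its smallest nonzero value. This does not change the last ratio. Now $T$ is a sum of $\asymp\binom nk^m(R/\sqrt m)^{n-1}$ terms from $[1,e^{nR}]$, so $\ln T\asymp m$. This completes the proof of Theorem~\ref{th2}.

\subsection{The proof of Corollary~\ref{cor}}\label{seccor}

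Write $c=c(n)$ and $\beta=\beta_{n,1}=(n-1-c)/2$; note that $c>1$. We encode $X$ as in~\cite{KT,Iv}. Keeping one point in each cell of the Venn diagram of $X$, we may regard its members as subsets of $\{1,\dots,m\}$, that is, as points of $\{0,1\}^m$. Let $f_1=\dots=f_{n-1}$ be the indicator of $X$, and let $f_n$ be the indicator of the collection of complements. Then $T=f_1*\dots*f_n(1^m)$ is the number of tuples in (\ref{main3}). If $T\le N$, the upper bound is clear. If $T>N$, Theorem~\ref{th2} with $k=R=1$ gives $T\le CN^c(\ln N)^{-\beta}$.

For the lower bound let $X_l$ consist of all subsets of $\{1,\dots,nl\}$ of size $l$ or $(n-1)l$. By Stirling's formula $|X_l|^c\asymp n^{nl}l^{-c/2}$, and the number of tuples is at least
\begin{align*}
\frac{(nl)!}{(l!)^n}\asymp n^{nl}l^{-(n-1)/2}\asymp|X_l|^c(\ln|X_l|)^{-\beta}.
\end{align*}
Since $|X_{l+1}|\asymp|X_l|$, it suffices to take the largest $l$ with $|X_l|\le N$. If there is no such $l$, then $N$ is bounded and $X=\{\emptyset\}$ will do.

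\end{document}
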